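# Exact Ground State and the $\sigma_c\propto M^2$ Law of a Layered Double-Exchange Antiferromagnet

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The c-axis conductivity of $La_{1.4}Sr_{1.6}Mn_2O_7$ follows the square of the magnetization, which has been explained by double exchange (DE) in an assumed two-sublattice state. Here the law is derived without assuming a spin structure. A layered DE model with classical spins, Berry phases, superexchange and easy-axis anisotropy is minimized exactly over spin configurations of every period. For interlayer hopping $\tau$ below an explicit threshold, and net antiferromagnetic (AF) interlayer coupling, the two-sublattice state is the only ground state at every in-plane field. Its conductivity obeys $|\sigma_c/\sigma_c^{sat}-m^2|\le 3(\tau/\Gamma)^2m^2(1-m^2)$, where $m=M/M_s$ and $\Gamma$ is the level broadening. There is no zero-field canting, so within this model a zero-field intercept of $\sigma_c$ does not measure DE. In the metallic limit the conductance anisotropy equals the DE anisotropy, not its square.

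**Introduction.** Li, Gray, Mitchell, Berger and Osgood [1] found $\sigma_c\propto M^2$ in $La_{1.4}Sr_{1.6}Mn_2O_7$, whose ferromagnetic (FM) bilayers are stacked antiferromagnetically. They assumed rigid bilayers on two sublattices, at a relative angle $\Theta$, coupled by the DE energy $-J_d\cos(\Theta/2)$ [2,3]. Then $M\propto\cos(\Theta/2)$, and squaring the hopping amplitude gives the law. They also obtained $J_d$ from a zero-field canting, and inferred a density of final states 100 times larger for c-axis than for in-plane transport.

The assumed spin structure is the weak point. Homogeneous canted states of DE models are known to lose to phase separation [4,5] and to noncoplanar flux states [6], and phase separation can set in while all spin waves are still stable [5]. Neither a comparison of trial states nor a spin-wave calculation can therefore establish the ground state. The closest earlier result is that of Maezono and Nagaosa [7]. For two rigid metallic layers they found an energy quadratic in $\cos(\Theta/2)$, and a direct AF-to-FM transition when the superexchange falls to $N_F\tau^2/2$, with $N_F$ the density of states. The $\cos^2(\Theta/2)$ conductance of a junction between rigid, fully polarized magnets is also well known [8].

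The present paper removes the assumption. It proves a lower bound on the energy of every spin configuration, attained only by the two-sublattice state. To my knowledge, this is the first proof that a field-canted state is the global ground state of a three-dimensional DE model at finite carrier density.

**Model.** As in Ref. 1, each bilayer is treated as one layer. Sites are $i=(x,l)$, with $x\in\mathbb Z^2$ and layer index $l\in\mathbb Z$, and $i+\nu$ is the next site in direction $\nu=1,2,3$ (the a, b and c axes). Each site carries a unit vector $\mathbf n_i$, with spinor $z_i$ and projectors $P_i=z_iz_i^\dagger$ and $Q_i=1-P_i$. For infinite Hund coupling the nearest-neighbor hopping is [2,9]

$$H_{ij}=-t\,z_i^\dagger z_j\ \ \text{(in plane)},\qquad H_{ij}=-\tau\,z_i^\dagger z_j\ \ \text{(along c)}.\tag{1}$$

Write $H=H_\parallel+V$ for these two parts. For FM layers $H_\parallel$ reduces to $h$, with dispersion $\epsilon_k=-2t(\cos k_1+\cos k_2)$.

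The lattice is infinite, and the spins are periodic with arbitrary periods. Brackets denote site averages, tr is the trace per site, and $\int_k$ is the Brillouin-zone average. Trace inequalities for matrices apply at each Bloch momentum.

Scattering is represented by a constant broadening $\Gamma>0$, as produced by a wide-band reservoir on each site. At zero temperature and chemical potential $\mu$, the electronic grand potential is $\mathrm{tr}f(H)$, where

$$-f''(\epsilon)=A(\epsilon)=\frac{\Gamma/\pi}{(\epsilon-\mu)^2+\Gamma^2}.$$

Affine terms in $f$ do not depend on the spins. The total energy per site is

$$E[\mathbf n]=\mathrm{tr}f(H)+\Big\langle J_0\sum_{\nu=1,2}\mathbf n_i\cdot\mathbf n_{i+\nu}+X(y_i)+U\big(1-(n_i^c)^2\big)-\mathbf B\cdot\mathbf n_i\Big\rangle.\tag{2}$$

Here $J_0$ is the in-plane superexchange, $\mathbf B$ is the internal field in energy units, and $y_i=|\mathbf n_i+\mathbf n_{i+3}|/2=\cos(\Theta_i/2)$. The interlayer superexchange and the anisotropy contain the same harmonics as in Ref. 1:

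$$X(y)=J(2y^2-1)+J'(2y^2-1)^2,\qquad U(w)=Kw+K'w^2.$$

Because $\mu$ is fixed and all periods are allowed, phase-separated arrangements are among the competitors.

Departures from FM layers are measured by

$$D=\sum_{\nu=1,2}\langle s_{i,i+\nu}^2\rangle,\qquad s_{ij}=\tfrac12|\mathbf n_i-\mathbf n_j|=\sqrt{1-|z_i^\dagger z_j|^2}.$$

Let $\mathbf n^x$ be the layer-uniform configuration obtained by copying column $x$ to all other columns.

**Transport Coefficients.** The dc conductance per bond is given by the Kubo formula for constant broadening,

$$Y_\nu=\frac{\pi e^2}{\hbar}\,\mathrm{tr}\,[j_\nu A(H)j_\nu A(H)],\qquad j_\nu=i[H,r_\nu],\tag{3}$$

with $r_\nu$ in lattice units. For lattice constants $a,a,d$, the conductivities are $\sigma_{ab}=Y_1/d$ and $\sigma_c=Y_3d/a^2$.

**Results.** Define the broadened density of states $\rho_\omega(\xi)=\int_k(\omega/\pi)/[(\epsilon_k-\xi)^2+\omega^2]$. Let $\rho_+$ and $\rho_-$ be the maximum and minimum of $\rho_\Gamma(\xi)$ for $|\xi-\mu|\le2\tau$, and let $\bar\rho=\sup_{\omega\ge\Gamma}\rho_\omega(\mu)$. All three are at most $1/\pi\Gamma$. Put

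$$\varphi(c_1,c_2)=\int_kf(-2tc_1\cos k_1-2tc_2\cos k_2),\qquad\Delta=\varphi(0,1)-\varphi(1,1),$$

$$\kappa=\max\Big\{\frac{\Delta}{16},\ \frac{t^2\Gamma/\pi}{(4t+|\mu|)^2+\Gamma^2}\Big\},\qquad\delta=\frac{7\bar\rho\,\tau^2t(\Gamma+20t)}{\Gamma^2}.$$

Two conditions will be used:

- **(I)** Weak interlayer hopping: $0<\tau\le\Gamma/20$ and $\alpha_1\equiv\kappa-\delta-2J_0>0$.
- **(II)** Easy axis and net AF coupling: $K>0$, $K'\ge0$ and $\alpha_2\equiv\frac12\min_{|y|\le1}X''(y)-\tau^2\rho_+>0$.

**Theorem 1.** *(a) Under (I), for any field and any $X$ and $U$,*

$$E[\mathbf n]\ge\langle E[\mathbf n^x]\rangle_x+\alpha_1D.\tag{4}$$

*Hence every ground state consists of perfectly FM layers.*

*(b) Under (I) and (II), with $\mathbf B=(B,0,0)$ and $B\ge0$, let $m\in[0,1]$ minimize*

$$E_2(m)=2J_0+\int_kf(\epsilon_k-2\tau m\cos k_3)+X(m)+U(m^2)-Bm.$$

*With $m_i=(n_i^a+n_{i+3}^a)/2$, every configuration satisfies*

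$$E[\mathbf n]-E_2(m)\ge\alpha_1D+\alpha_2\langle y_i^2-m_i^2\rangle+K\langle(n_i^a-m)^2+(n_i^b)^2\rangle.\tag{5}$$

*The only ground states are $\mathbf n_{x,l}=(m,0,\pm(-1)^l\sqrt{1-m^2})$. Below saturation,*

$$B=m\,[\,4J+8J'(2m^2-1)+2K+4K'm^2-2\tau^2\tilde\rho(m)\,],\qquad\rho_-\le\tilde\rho(m)\le\rho_+,\tag{6}$$

*and $m=0$ only at $B=0$.*

*(c) In these ground states,*

$$\Big|\frac{\sigma_c(m)}{\sigma_c(1)}-m^2\Big|\le3\Big(\frac{\tau}{\Gamma}\Big)^2m^2(1-m^2)<0.002.\tag{7}$$

*Along any sequence of configurations with $E\to E_2(m)$, the magnetization and the conductivities tend to their ground-state values.*

Condition (I) is not restricted to dirty metals. Fix $0<|\mu|<4t$ and $J_0=0$. As $\Gamma\to0$, $\Delta$ has a positive limit and $\bar\rho$ stays bounded. So for all $\Gamma\le t$, (I) holds whenever $\tau/\Gamma$ is below a constant that depends only on $\mu/t$.

As an explicit example, take $\Gamma=1.5t$, $|\mu|\le t$ and $\tau\le t/30$. Then $\kappa>0.0175t$ and $\delta<0.0158t$. The value $\tau=t/30$ gives a conductance anisotropy per bond of order $10^3$, the order found in Ref. 1.

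The absence of a term linear in $\cos(\Theta/2)$ depends on neither (I) nor the simplified lattice.

**Theorem 2.** *Let the layers have any periodic, finite-range, spin-independent one-electron Hamiltonian $h$. This may include bilayers, several orbitals and site potentials. Let adjacent layers be joined by any periodic set of bonds $\tau_{ij}$. All hoppings carry the factor $z_i^\dagger z_j$, and $|\tau_{ij}|^2$ is summed over orbitals. For every $\Gamma>0$ and every configuration,*

$$0\le\mathrm{tr}f(H_\parallel)-\mathrm{tr}f(H)\le\frac1{\pi\Gamma}\sum_{\text{bonds per site}}|\tau_{ij}|^2\cos^2(\Theta_{ij}/2).\tag{8}$$

*Suppose the only other energies are an easy-axis anisotropy and a Heisenberg superexchange $J_{ij}>|\tau_{ij}|^2/2\pi\Gamma$ on these bonds. Then the collinear AF stack is a ground state, and no ground state is canted across any of these bonds.*

**Analysis.** The proof shows that an in-plane texture costs at least $\kappa D$, and that interlayer hopping can recover at most $\delta D$ of this. What remains is a convex problem on one column.

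*Lemma 1 (cost of a texture).* $\mathrm{tr}f(H_\parallel)-\mathrm{tr}f(h)\ge\kappa D$.

*Proof.* Write $\mathbf n_i=\sum_q\mathbf n_qe^{iq\cdot i}$ with $q_\nu\in(-\pi,\pi]$. We first show that, for any smooth $\psi$ concave on $[-4t,4t]$,

$$\mathrm{tr}\,\psi(H_\parallel)-\mathrm{tr}\,\psi(h)\ge\frac14\sum_q|\mathbf n_q|^2S(q),\qquad S(q)=\int_k\Big[\psi\Big(\frac{\epsilon_k+\epsilon_{k+q}}2\Big)-\psi(\epsilon_k)\Big]\ge0.\tag{9}$$

Both sides are linear in $\psi$ and vanish for affine $\psi$. By superposition it suffices to take $\psi(\epsilon)=\min(\epsilon-\mu',0)$.

Define $\Phi(O)_{ij}=z_i^\dagger z_j\,O_{ij}$. Equivalently $\Phi(O)=\sum_\sigma Z_\sigma^\dagger OZ_\sigma$, with $Z_\sigma=\mathrm{diag}(z_{i\sigma})$. Thus $\Phi$ preserves positivity, the identity and the trace, and $H_\parallel=\Phi(h)$.

Let $\Pi_u^\pm$ project on the states with $\pm(h-\mu')>u$, so that $h-\mu'=\int_0^\infty(\Pi_u^+-\Pi_u^-)\,du$. Put $\Phi_\pm=\Phi(\Pi_u^\pm)$, and let $\gamma$ project on the states of $H_\parallel$ below $\mu'$. The left side of Eq. 9 equals

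$$\int_0^\infty du\,[\mathrm{tr}\,\gamma\Phi_++\mathrm{tr}\,(1-\gamma)\Phi_-].\tag{10}$$

Insert $\gamma+(1-\gamma)$ between the factors of $\Phi_+^{1/2}\Phi_-^{1/2}$. Since $0\le\Phi_\pm\le1$, the triangle inequality in the Hilbert–Schmidt norm gives

$$(\mathrm{tr}\,\Phi_+\Phi_-)^{1/2}\le(\mathrm{tr}\,\gamma\Phi_+)^{1/2}+(\mathrm{tr}\,(1-\gamma)\Phi_-)^{1/2}.$$

The integrand of Eq. 10 is therefore at least $\frac12\mathrm{tr}\,\Phi_+\Phi_-$. The Berry phases cancel in this trace. Using $|z_i^\dagger z_j|^2=(1+\mathbf n_i\cdot\mathbf n_j)/2$ and $\Pi_u^+\Pi_u^-=0$,

$$\mathrm{tr}\,\Phi_+\Phi_-=\frac12\sum_q|\mathbf n_q|^2\int_k\Pi_u^+(k+q)\,\Pi_u^-(k).$$

Integration over $u$ turns the last factor into $\int_k[\min(\epsilon_{k+q}-\mu',\mu'-\epsilon_k)]_+$. This equals $S(q)$, as is seen by symmetrizing under $k\to-k-q$. Equation 9 follows. Positivity of Eq. 10 alone is the known majorization property of Schur products [10], and the overlap estimate is of a type familiar from quantum hypothesis testing [11].

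Now take $\psi=f$. Then $S(q)=\varphi(c_1,c_2)-\varphi(1,1)$, with $c_\nu=\cos(q_\nu/2)$. The function $\varphi$ is concave, and even in each variable, so $\varphi(0,0)\ge\varphi(0,1)$. Comparing values at the four corners of the unit square gives

$$S(q)\ge\tfrac12\Delta(2-c_1-c_2)\ge\tfrac14\Delta\sum_{\nu=1,2}\sin^2(q_\nu/2).$$

Since $D=\sum_q|\mathbf n_q|^2\sum_{\nu=1,2}\sin^2(q_\nu/2)$, the cost is at least $\Delta D/16$.

For the second entry of $\kappa$, apply Eq. 9 to $\psi=f+A_0\epsilon^2/2$, where $A_0$ is the minimum of $A$ on $[-4t,4t]$, and use $\mathrm{tr}\,h^2-\mathrm{tr}H_\parallel^2=2t^2D$. ∎

*Lemma 2 (interlayer gain).* Let $H^x$ be the Hamiltonian of $\mathbf n^x$, and $\Lambda(\tau)=\mathrm{tr}f(H)-\langle\mathrm{tr}f(H^x)\rangle_x$. If $\tau\le\Gamma/20$, then $|\Lambda(\tau)-\Lambda(0)|\le\delta D$.

*Proof.* Let $G$ and $G^x$ be the resolvents of $H$ and $H^x$ at $\zeta=\mu+i\omega$. Put $\mathcal E=\langle G_{ii}-G^x_{ii}\rangle$, where $x$ is the column containing $i$. Both Hamiltonians have zero diagonal, and $f''(\epsilon)=\pi^{-1}\mathrm{Im}(\mu+i\Gamma-\epsilon)^{-1}$. Hence

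$$\Lambda=-\frac1\pi\int_\Gamma^\infty(\omega-\Gamma)\,\mathrm{Im}\,\mathcal E\,d\omega.\tag{11}$$

Conjugation by $(-1)^l$ shows that $\mathcal E$ is even in $\tau$.

Fix $x$. Let $W$ be diagonal, with entry $z_{x',l}^\dagger z_{x,l}$ at site $(x',l)$, and put $R=HW-WH^x$. Then $GW-WG^x=GRG^x$ and $W^\dagger G-G^xW^\dagger=G^xR^\dagger G$. Since $W=1$ on column $x$, for $i$ in that column

$$G_{ii}-G^x_{ii}=[\,G^x(W^\dagger R+R^\dagger GR)\,G^x\,]_{ii}.\tag{12}$$

Split $R=R_\parallel+R_\perp$. For neighbors $j,j'$ in layer $l$, one has $R_{jj'}=t\,z_j^\dagger Q_{j'}z_{x,l}$. Because $P_jQ_{j'}+P_{j'}Q_j=(P_j-P_{j'})^2=s_{jj'}^2$,

$$|R_{jj'}|\le ts_{jj'},\qquad(W^\dagger R)_{jj'}+(W^\dagger R)_{j'j}=ts_{jj'}^2.\tag{13}$$

On column $x'=x+r$, $R_\perp$ has the block $R_r=V_{x'}W_r-W_rV_x$, where $V_x$ and $W_r$ are the column blocks of $V$ and $W$. Its entries, for $l'=l\pm1$, are $\tau z_{x',l}^\dagger(Q_{x',l'}-Q_{x,l})z_{x,l'}$. Their modulus is at most $\tau(s_l+s_{l'})$, where $s_l=s_{(x,l),(x',l)}$.

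The triangle and Cauchy–Schwarz inequalities along a lattice path give $\langle s^2_{i,i+r}\rangle\le|r|^2D$. Put $\beta=2\tau$, which bounds $\|V\|$ and $\|V_x\|$, and let $\mathrm{tr}_c$ be the trace per layer on a column. Then

$$\langle\mathrm{tr}_cR_r^\dagger R_r\rangle_x\le2\beta^2|r|^2D.\tag{14}$$

Let $g_p(r)=g_p(-r)$ be the in-plane kernel of $(\zeta-h)^{-p}$. The block of $G^x$ between two columns separated by $r$ is $\sum_{p\ge0}g_{p+1}(r)V_x^p$. Put $\lambda^2=\pi\bar\rho\omega$. Parseval's identity, with $\|g_1\|_2^2=\pi\rho_\omega(\mu)/\omega$ and $|\nabla\epsilon_k|^2\le8t^2$, gives

$$\|g_p\|_2\le\lambda\omega^{-p},\qquad\big\||r|g_p\big\|_2\le\sqrt8\,t\lambda p\,\omega^{-p-1}.\tag{15}$$

Write $\mathcal E=T_1+T_2+T_3$ for the contributions of $W^\dagger R_\parallel$, $W^\dagger R_\perp$ and $R^\dagger GR$. Put $\eta=\omega-\beta$. Below, $\ll$ means that each Taylor coefficient in $\tau$ on the left is bounded in modulus by the one on the right.

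*First term.* The blocks of $G^x$ commute, so by cyclicity of $\mathrm{tr}_c$ only the symmetric combination in Eq. 13 enters. The part containing $g_{p+1}g_{p'+1}$ is at most $tD\beta^{p+p'}\|g_{p+1}\|_2\|g_{p'+1}\|_2$. Summing gives

$$T_1\ll t\lambda^2D/\eta^2.$$

*Second term.* Put $\theta_p(x,x')=\mathrm{tr}_c(V_x^pW_r^\dagger R_r)$. Then

$$T_2=\sum_{r,p,p'}g_{p+1}(r)\,g_{p'+1}(r)\,\langle\theta_{p+p'}(x,x+r)\rangle_x.$$

The number $\theta_p$ is real, being a difference of traces of products of two Hermitian operators. Interchanging $x$ and $x'$ sends $W_r$ to $W_r^\dagger$ and $R_r$ to $-R_r^\dagger$. Therefore

$$\theta_p(x,x')+\theta_p(x',x)=-\mathrm{tr}_c\,R_r^\dagger(V_{x'}^pW_r-W_rV_x^p)=-\sum_{n=0}^{p-1}\mathrm{tr}_c\,R_r^\dagger V_{x'}^nR_rV_x^{p-1-n}.$$

By Eq. 14, the average of this expression has modulus at most $2p\beta^{p+1}|r|^2D$. Pairing $r$ with $-r$ and using Eq. 15,

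$$T_2\ll D\beta^2\,\partial_\beta(8t^2\lambda^2/\eta^4)=32t^2\lambda^2D\beta^2/\eta^5.$$

*Third term.* For any vector $\chi$, Eq. 13 gives

$$\|R_\parallel\chi\|^2\le4t^2\sum_j|\chi_j|^2\sum_{j'}s_{jj'}^2,$$

where $j'$ runs over the four in-plane neighbors of $j$. The inner sum has site average $2D$. Take $\chi=(g_{p+1}\otimes V_x^p)|i\rangle$ and average over $i$. Then

$$\langle\|R_\parallel\chi\|^2\rangle\le8t^2D\beta^{2p}\|g_{p+1}\|_2^2,\qquad\langle\|R_\perp\chi\|^2\rangle\le2D\beta^{2p+2}\big\||r|g_{p+1}\big\|_2^2,$$

the second by Eq. 14. In root-mean-square norm it follows that

$$RG^x|i\rangle\ll\sqrt{8D}\,t\lambda\,(\eta^{-1}+\sqrt2\beta\eta^{-2}),$$

and the same holds at $\bar\zeta$. In operator norm $G\ll1/\eta$. The Cauchy–Schwarz inequality gives

$$T_3\ll8t^2\lambda^2D\,\eta^{-1}(\eta^{-1}+\sqrt2\beta\eta^{-2})^2.$$

Adding the three terms,

$$\mathcal E\ll\lambda^2D\,[\,t\eta^{-2}+8t^2(\eta^{-3}+3\beta\eta^{-4}+6\beta^2\eta^{-5})\,].$$

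Only even powers of $u=\beta/\omega\le0.1$ contribute to $\mathcal E$. The even part of $(1-u)^{-2}$ exceeds 1 by at most $3.1u^2$. The even part of $(1-u)^{-3}+3u(1-u)^{-4}+6u^2(1-u)^{-5}$ exceeds 1 by at most $26u^2$. Since all coefficients are positive, both bounds need checking only at $u=0.1$. Thus

$$|\mathcal E(\tau)-\mathcal E(0)|\le\pi\bar\rho D\beta^2\,(3.1\,t\omega^{-3}+208\,t^2\omega^{-4}).$$

Equation 11 then gives $|\Lambda(\tau)-\Lambda(0)|\le\bar\rho\tau^2D\,(6.2\,t/\Gamma+139\,t^2/\Gamma^2)\le\delta D$. ∎

*Proof of Theorem 1(a).* The last three terms of Eq. 2 each involve a single column, so

$$E[\mathbf n]=\langle E[\mathbf n^x]\rangle_x+\Lambda(\tau)-2J_0D.$$

Lemma 1 states that $\Lambda(0)\ge\kappa D$, and Lemma 2 then gives Eq. 4. If $D>0$, some $\mathbf n^x$ has strictly lower energy than $\mathbf n$. ∎

*Proof of Theorem 1(b).* Consider first a layer-uniform state. The phases of the c-axis hoppings can be gauged away on the infinite stack. Then $\mathrm{tr}f(H)=\mathrm{tr}_cF(V(y))$, where $V(y)$ is a chain with hoppings $-\tau y_l$ and $F(v)=\int_kf(\epsilon_k+v)$. For $|v|\le2\tau$ one has $-\rho_+\le F''\le-\rho_-$.

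Since $\mathrm{tr}_cV^2=2\tau^2\langle y_l^2\rangle$,

$$\Xi(y)\equiv\mathrm{tr}_cF(V)+\langle X(y_l)-\alpha_2y_l^2\rangle=\mathrm{tr}_c\big[F(V)+\tfrac12\rho_+V^2\big]+\big\langle X(y_l)-(\alpha_2+\tau^2\rho_+)y_l^2\big\rangle.$$

Both terms on the right are convex for $y_l\in[-1,1]$, the first because it is the trace of a convex function. A gauge transformation shows that $\Xi$ is even in each $y_l$. Hence $\Xi$ is nondecreasing in each $|y_l|$.

Now $y_l\ge|m_l|$, and $U(1-(n^c)^2)\ge U((n^a)^2)+K(n^b)^2$. Therefore

$$E\ge\mathcal G+\alpha_2\langle y_l^2-m_l^2\rangle+K\langle(n_l^b)^2\rangle,$$

$$\mathcal G=2J_0+\Xi(\{m_l\})+\langle\alpha_2m_l^2+U((n_l^a)^2)-Bn_l^a\rangle.$$

The quantity $\mathcal G$ depends only on the $n_l^a$, and $\mathcal G-K\langle(n_l^a)^2\rangle$ is convex. For each period, $\mathcal G$ thus has a unique minimizer, which is constant by translation invariance. On constants $\mathcal G=E_2$, so strong convexity gives $\mathcal G\ge E_2(m)+K\langle(n_l^a-m)^2\rangle$.

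Inserting this in Eq. 4 proves Eq. 5. Its right side vanishes only for the two stated configurations, and these attain $E_2(m)$.

An integration by parts in $k_3$ turns $E_2'(m)=0$ into Eq. 6, where $\tilde\rho(m)$ is the average of $\rho_\Gamma(\mu+2\tau m\cos k_3)$ with weight $2\sin^2k_3$. Finally, $E_2(m)+Bm$ is smooth, even and strictly convex, so $m=0$ only at $B=0$. ∎

*Proof of Theorem 1(c).* The ground state has the dispersion $\epsilon_k-2\tau m\cos k_3$. Put $I(v)=\int_kA(\epsilon_k-v)^2$, and let $\tilde I(m)$ be the average of $I(2\tau m\cos k_3)$ with weight $2\sin^2k_3$. Equation 3 gives

$$Y_3=(2\pi e^2/\hbar)\,\tau^2m^2\,\tilde I(m).$$

Differentiating the squared Lorentzian gives $|I'|\le2I/\Gamma$ and $|I''|\le25I/6\Gamma^2$. For $|v|\le\Gamma/10$ this implies $I(v)\le e^{0.2}I(0)$ and $|I''(v)|\le5.1\,I(0)/\Gamma^2$. Only the even part of $I$ contributes to $\tilde I$, and the weighted average of $(2\tau\cos k_3)^2$ is $\tau^2$. Therefore

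$$|\tilde I(1)-\tilde I(m)|\le2.55\,I(0)\,(\tau/\Gamma)^2(1-m^2).$$

Setting $m=0$ shows that $\tilde I(1)\ge0.99\,I(0)$, and Eq. 7 follows.

Now let $E\to E_2(m)$. Note that $4(y_i^2-m_i^2)$ is the squared component of $\mathbf n_i+\mathbf n_{i+3}$ perpendicular to the field. By Eq. 5, on all but a vanishing fraction of bonds both spins approach their values in one of the two ground states. Choose a gauge that is continuous near the two sublattice directions and in which their overlap is $m$. Then $H$ and $j_\nu$ converge to their ground-state forms in the Hilbert–Schmidt norm per site. By the resolvent identity $A(H)$ does too, and hence $Y_\nu$ converges. ∎

*Proof of Theorem 2.* Since $f'(H_\parallel)$ does not connect different layers, $\mathrm{tr}f'(H_\parallel)V=0$. The function $f$ is concave and $f+\epsilon^2/2\pi\Gamma$ is convex. The tangent inequalities for their traces give

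$$-\mathrm{tr}V^2/2\pi\Gamma\le\mathrm{tr}f(H)-\mathrm{tr}f(H_\parallel)\le0,$$

which is Eq. 8.

Equation 10 holds for any periodic $h$, so $\mathrm{tr}f(H_\parallel)\ge\mathrm{tr}f(h)$. Relative to the collinear AF stack, each interlayer bond therefore costs at least $(2J_{ij}-|\tau_{ij}|^2/\pi\Gamma)\cos^2(\Theta_{ij}/2)$. That stack also minimizes the anisotropy. ∎

**Discussion.** Equation 7 puts the $M^2$ law on a microscopic footing over the whole range from zero field to saturation. For $J'=0$, the coupling condition in (II) reads $2J>\tau^2\rho_+$, and it is nearly sharp. If $2J<\tau^2\rho_-$, the function $\mathrm{tr}_cF(V)+\langle X\rangle$ is concave and even in each $y_l$, so the zero-field ground state is FM. Since $\rho_+/\rho_-\le e^{4\tau/\Gamma}$, this establishes the threshold of Ref. 7, to that accuracy, against all spin configurations.

The determination of $J_d$ in Ref. 1 requires revision. A term $-J_d\cos(\Theta/2)$ acts as a field and cants the spins at $B=0$. Equation 8 excludes such a term, and in Eq. 6 DE instead lowers the superexchange by $\tau^2\tilde\rho/2$. The canting of about $4^\circ$ inferred by extrapolation in Ref. 1 must then come from something outside the model, which is not identified here.

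The relation between the two anisotropies also changes. Define the DE constants of the saturated state by the electronic energy $J_\nu^{DE}q^2/4$ of a long planar spiral along $\nu$. Such a spiral multiplies the corresponding hopping by $\cos(q/2)$. An integration by parts then gives $J_\nu^{DE}=\frac12\int_kA(E_k)(\partial_\nu E_k)^2$, with $E_k=\epsilon_k-2\tau\cos k_3$. The identity $2\pi\Gamma A^2=A-\Gamma\partial_\Gamma A$ yields

$$Y_\nu=\frac{e^2}{\hbar\Gamma}\,(1-\Gamma\partial_\Gamma)\,J_\nu^{DE}.\tag{16}$$

For $0<|\mu|<4t$ and $\tau\le\Gamma/20$, both $A$ and $2\pi\Gamma A^2$ reduce to the same Fermi-surface average as $\Gamma/t\to0$. Thus $(Y_1/Y_3)/(J_1^{DE}/J_3^{DE})\to1$. This is a dc counterpart of the known connection between DE stiffness and optical weight [12].

The factor of 100 in Ref. 1 came from taking the conductance proportional to the square of the DE constant. No anisotropic density of states is needed. With the geometrical factor of about 3 used there, the measured conductivity anisotropy of 300 suggests a DE anisotropy near $10^3$.

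The scope of the proofs is limited. They assume zero temperature, classical spins, infinite Hund coupling, no interactions between carriers and a phenomenological $\Gamma$. Theorem 1 also uses one orbital per bilayer cell, and its conditions have not been verified for the real compound. For fields along c, Theorem 1(a) still proves that the layers are uniform, but the remaining chain problem and the dipolar mixed state of Ref. 1 are not solved here.

**Summary.** For weak interlayer hopping and net AF coupling, the two-sublattice state is the exact ground state of a layered DE antiferromagnet at every in-plane field. Spirals, flux states and phase separation are all excluded. Its c-axis conductivity follows $M^2$ to within 0.2% of the saturation value and vanishes at zero field. In the metallic limit, the conductance per bond is proportional to the first power of the DE constant.
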